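\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}} \def\eeq{\end{equation}}
\def\Dsl{D\!\!\!\!/\,}
\def\cQ{{\cal Q}} \def\cM{{\cal M}} \def\cF{{\cal F}}
\def\up{\uparrow} \def\dn{\downarrow}
\def\deff{d_{\rm eff}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf $b\to s\gamma$ Decay and Broken Supersymmetry to All Orders}

\vspace{24pt}
\underline{ABSTRACT}
\end{center}

The $b\to s\gamma$ amplitude is zero when supersymmetry is unbroken. We determine how small soft terms lift this zero, to all orders in the interactions. At first order in gaugino masses and in $A$- and $B$-terms, the dipole coefficient is a derivative of the two-photon coupling of the squarks in the supersymmetric theory. At first order in scalar masses proportional to a conserved charge, the zero survives up to terms proportional to the external quark masses. These terms are given exactly by a sum rule and are bounded by photoabsorption cross sections. Both relations are checked against the known one-loop amplitudes.

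\vspace{24pt}
\newpage

Barbieri and Giudice \cite{bg} noticed that the $W$, charged-Higgs and chargino contributions to $b\to s\gamma$ \cite{bbmr} add up to zero when supersymmetry is unbroken. They traced this to the theorem of Ferrara and Remiddi \cite{fr}, according to which no on-shell dipole coupling can connect the fermions of chiral multiplets. They then used the one-loop amplitude to see how much of the cancellation is left by the soft terms. The question is still relevant, since any new flavour sector must respect a standard model prediction that is now very accurate \cite{mis}.

The zero is exact, but what is known about its lifting is not. The exact sum rules, extended to higher spins and multipoles in ref.~\cite{fp}, assume unbroken supersymmetry, and their violation has been examined at one loop \cite{cul}. In the minimal model the amplitude has been improved by two-loop QCD corrections \cite{nlo} and by resumming the terms enhanced by $\tan\beta$ \cite{tb}. For a general, possibly strongly coupled, sector one writes the dipole as a superspace operator containing a spurion \cite{bpz,eep} and estimates its coefficient, as done recently in ref.~\cite{agrs}. The purpose of this letter is to go beyond such estimates with two relations valid for any strength of the couplings, which to our knowledge are new. The first contains the vanishing of the dipole operator as a special case. The second shows that the cancellation outlives an important class of soft masses.

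We need two terms of the effective Lagrangian for the quarks and their scalar partners:
\beq
{\cal L}_{eff}=d\;\bar s_L\sigma^{\mu\nu}b_R\,F_{\mu\nu}
+P\;\tilde s_L^\dagger\tilde b_R\,F_{\mu\nu}F^{\mu\nu}+\dots
\label{leff}
\eeq
Here $F_{\mu\nu}$ stands for the part of the field strength that emits left-handed photons, $\sigma^{\mu\nu}F_{\mu\nu}P_L=0$. The other helicity is treated in the same way. The covariant derivative is $D_\mu=\partial_\mu+ie_bA_\mu$, with $e_b=-e/3$, and the remaining operators with the same fields and dimension are taken to be $\bar s_L\Dsl\Dsl b_R$ and $\tilde s_L^\dagger D^2D^2\tilde b_R$. The on-shell decay amplitude has the form of the first term in eq.~(\ref{leff}), with a coefficient $\deff$. For canonically normalized mass eigenstates, $\deff$ differs from $d$ by terms proportional to $m_b$ or $m_s$. In the notation of ref.~\cite{bg}, $\deff=G_F\sqrt{\alpha/8\pi^3}\,V_{tb}V_{ts}^*m_bA_\gamma$.

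Let $X_a$ be the holomorphic parameters of the theory, namely masses, Yukawa couplings and inverse squared gauge couplings. Each multiplies the highest component of a chiral superfield, whose lowest component we call $O_a$. The soft terms are
\beq
{\cal L}_{soft}=\sum_a\left(f_aO_a+{\rm h.c.}\right)-J,\qquad J=\phi^\dagger m^2\phi ,
\label{soft}
\eeq
where $(\phi,\psi,\cF)$ denotes the set of all chiral multiplets. The $f_a$ are the $B$-terms, $A$-terms and gaugino masses. We suppose that: {\it (i)} global supersymmetry is broken only by eq.~(\ref{soft}), and not by the regulator or the gauge fixing; {\it (ii)} the photon and the light quark multiplets do not run in loops, and all other states lie above a mass $M>m_b$. Integrating out these states gives an action $\Gamma$ with an expansion in local operators.

Nothing is assumed about the flavour structure of the heavy sector or the size of its couplings. Massless gluons violate {\it (ii)}, but in perturbation theory one can take for $\Gamma$ the Wilsonian action, which is still local and obeys the same Ward identities. Equations (\ref{master}), (\ref{first}) and (\ref{second}) below then hold for the short-distance coefficients to all orders in $\alpha_s$.

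Under these hypotheses, as proved in the appendix, one has for soft terms of any size
\beq
4e_b\,d=\sum_af_a\frac{\partial P}{\partial X_a}-P[\phi^\dagger m^2\cF]+R .
\label{master}
\eeq
The derivative is taken at fixed $X_a^*$ and without rescaling the fields, and $P[O]$ is the first-order change of $P$ when $O$ is added to the Lagrangian. The remainder $R$, defined after eq.~(\ref{ward}), contains at least two powers of $f_a$ or $m^2$, not counting the $f_a^*$. For $f_a=m^2=0$ we recover $d=0$. At first order in gaugino masses and in $A$- and $B$-terms we obtain
\beq
d=\frac{1}{4e_b}\sum_af_a\frac{\partial P_0}{\partial X_a},
\label{first}
\eeq
where $P_0$ is the $\tilde b_R\to\tilde s_L\gamma\gamma$ coupling of the {\it supersymmetric} theory.

A single function thus governs the dipoles induced by all these soft terms. They vanish identically if and only if $P_0$ depends on the $X_a^*$ alone. They are also related to one another, since $\partial^2d/\partial f_a\partial X_b$ must be symmetric in $a$ and $b$. The authors of ref.~\cite{bpz} found that a one-loop divergence of the muon dipole can be written as a derivative with respect to the field that breaks supersymmetry, and they suspected that it has a bosonic partner. Equation (\ref{first}) shows that such a derivative form is general.

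It may happen that an unbroken $R$-symmetry, under which the $O_a$ have charge two and the dipole is neutral, forbids the terms linear in $f_a$. It then forbids the terms of order $f_af_b$ as well. In this case the leading contributions, of order $f_af_b^*$ and $m^2$, are given in full by eq.~(\ref{master}) with $R=0$.

We now turn to the scalar masses, setting $f_a=0$, and keep the complete dependence on $m_b>m_s>0$. The matrix $m^2$ defines a current of the supersymmetric theory,
\beq
j^\mu=i\phi^\dagger m^2D^\mu\phi-i(D^\mu\phi)^\dagger m^2\phi+\psi^\dagger\bar\sigma^\mu m^2\psi .
\label{cur}
\eeq
For any $m^2$, the first-order decay amplitude equals a matrix element of this current, eq.~(\ref{anym}). The result is most useful if: {\it (iii)} $j^\mu$ is conserved. This describes the masses that come from a $D$-term, and also the scalar masses that are not washed out by superconformal dynamics \cite{ns}.

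Let $\gamma'$ be an auxiliary massless vector with interaction $-A'_\mu j^\mu$. If the squared masses are proportional to the electric charges, $\gamma'$ is just a second photon, up to normalization. Consider the forward amplitudes for $\gamma'b\to\gamma s$ in the supersymmetric theory, with left-handed vectors and with quarks of centre-of-mass helicity $h=L,R$. As functions of the squared energy $\hat s$ they can be written as
\beq
T_h(\hat s)=(\hat s-m_b^2)(\hat s-m_s^2)\,c_h(\hat s),
\label{cdef}
\eeq
with $c_h$ regular at $\hat s=m_b^2$ and $m_s^2$. Under hypotheses {\it (i)}--{\it (iii)}, the complete decay amplitude at first order in $m^2$ is
\beq
\deff=\frac14\left[m_b\,c_L(m_b^2)-m_s\,c_R(m_b^2)\right].
\label{second}
\eeq

Suppose finally that: {\it (iv)} the forward amplitudes have the usual analyticity and grow less rapidly than $\hat s^2$, as implied by the Froissart bound. Then $c_h$ obeys an unsubtracted dispersion relation, of the kind found by Baldin for polarizabilities \cite{bal}:
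\beq
c_h(m_b^2)=\frac1\pi\int_{M^2}^\infty\frac{d\hat s}{(\hat s-m_b^2)(\hat s-m_s^2)}
\left[\frac{\rho_h^-(\hat s)}{\hat s-m_b^2}+\frac{\rho_h^+(\hat s)}{\hat s-m_s^2}\right].
\label{disp}
\eeq
Here $\rho_h^-$ is the absorptive part of $T_h$, and $\rho_h^+$ that of the crossed process $\gamma b\to\gamma's$ with right-handed vectors. Unitarity gives
\beq
|c_h(m_b^2)|\le\frac1\pi\int_{M^2}^\infty\frac{d\hat s}{(\hat s-m_b^2)^2}
\left[\sqrt{\sigma^-_{\gamma'b}\,\sigma^-_{\gamma s}}+\sqrt{\sigma^+_{\gamma b}\,\sigma^+_{\gamma's}}\right],
\label{bound}
\eeq
where $\sigma^\pm$ are the total cross sections for a vector of helicity $\pm1$ on a quark of helicity $h$. The violation of the Ferrara--Remiddi zero is therefore limited by absorption cross sections of the unbroken theory.

Spurion counting allows scalar masses to induce a dipole of order $m^2/M^3$, with the chirality flipped inside the heavy sector. Equations (\ref{second}) and (\ref{disp}) show that, for a conserved charge, {\it this term is absent to all orders in the couplings}. What is left at first order is of size $m_bm^2/M^4$. Neither restriction can be dropped: an example in the appendix has a term of order $m^2/M^3$ when the current is not conserved, and one of order $m^4/M^5$ when it is.

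The appendix also contains two checks, in which the two-vector amplitudes are computed independently. Equation (\ref{first}) reproduces the $\tan\beta$-enhanced higgsino--stop term of ref.~\cite{bg}. Equation (\ref{second}) reproduces the amplitude near the supersymmetric point of the same paper, when the left and right squarks are split by a $D$-term. Both sign and magnitude agree.

We stress that eq.~(\ref{master}) is predictive only if the soft terms are small compared with the supersymmetric masses in the loops. This is the situation for heavy vector-like quarks or for a composite flavour sector. It is not the situation for chargino loops with TeV squarks, where the fixed-order results \cite{nlo,tb} remain the proper tool, and we do not modify the numerical limits on the charged Higgs mass. All our relations apply equally to $\mu\to e\gamma$, and eqs.~(\ref{master}) and (\ref{first}) apply to flavour-diagonal magnetic and electric dipoles as well.

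\bigskip\bigskip
\noindent{\large\bf Appendix}
\bigskip

Here we prove eqs.~(\ref{master}) and (\ref{second})--(\ref{bound}), and then test them at one loop.

The metric is $(+,-,-,-)$. Let $\delta$ be the supersymmetry variation with a left-handed parameter $\epsilon$ and with $\epsilon^\dagger=0$:
\begin{gather}
\delta\phi=\epsilon\psi,\qquad\delta\psi=\epsilon\cF,\qquad\delta\cF=0,\nonumber\\
\delta\phi^\dagger=0,\qquad\delta\psi^\dagger=i\epsilon\sigma^\mu D_\mu\phi^\dagger,\qquad
\delta\cF^\dagger=iD_\mu\psi^\dagger\bar\sigma^\mu\epsilon ,
\label{var}
\end{gather}
up to a gaugino term in $\delta\cF^\dagger$. Define $\cQ$ by $\delta^2=(\epsilon\epsilon)\cQ$. It takes the lowest component of a chiral superfield into the highest one, so that
\beq
\cQ O_a=\frac{\partial{\cal L}}{\partial X_a},\qquad\delta O_a^\dagger=0,\qquad\cQ J=\phi^\dagger m^2\cF .
\label{qsoft}
\eeq
This is the component form of the familiar treatment of couplings as superfields \cite{aglr}.

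Take an electromagnetic background with $(\sigma F)P_L=0$, where $\sigma F\equiv\sigma^{\mu\nu}F_{\mu\nu}$, and with vanishing photino and auxiliary field. The variation of the photino is proportional to $(\sigma F)\epsilon=0$, so the background is invariant under $\delta$. Being self-dual, it satisfies $\partial_\mu F^{\mu\nu}=0$. In the functional integral that defines $e^{i\Gamma}$, apply $e^\delta$ both to the external fields and to the integration variables. Only $S=\int d^4x\,{\cal L}_{soft}$ changes, and the terms of second order in $\epsilon$ give
\beq
\delta^2\Gamma=\langle\delta^2S\rangle+i\langle\delta S\,\delta S\rangle_{\rm conn}.
\label{ward}
\eeq
We compare the coefficients of $(\epsilon\epsilon)\,\tilde s_L^\dagger\tilde b_RF_{\mu\nu}F^{\mu\nu}$ on the two sides. By eq.~(\ref{qsoft}), $\langle\delta^2S\rangle$ gives the first two terms on the right of eq.~(\ref{master}). The coefficient in the last term is, by definition, $R$. It has the stated order because $\delta S$ is linear in $f_a$ and $m^2$ and does not contain $f_a^*$.

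On the left, $\cQ$ acts within each multiplet and raises the dimension of an operator by one. The fields $\tilde s_L^\dagger$ and $\tilde b_R$ are lowest components of antichiral multiplets, whose auxiliary fields we call $\cF_s^\dagger$ and $\cF_b^\dagger$. By eq.~(\ref{var}), and up to total derivatives, only four operators of $\Gamma$ can then contribute:
\beq
\bar s_L(\sigma F)b_R,\qquad\bar s_L\Dsl\Dsl b_R,\qquad
\cF_s^\dagger D^2\tilde b_R,\qquad\tilde s_L^\dagger D^2\cF_b^\dagger .
\eeq
In four-component form, $\delta b_R=-i\Dsl\epsilon\,\tilde b_R$ and $\delta\bar s_L=i\tilde\epsilon\gamma^\mu D_\mu\tilde s_L^\dagger$. The row spinor $\tilde\epsilon$ satisfies $2\tilde\epsilon G\epsilon=(\epsilon\epsilon)\,{\rm tr}(GP_L)$ for any Dirac matrix $G$. Since $(\sigma F)\epsilon=0$, we have $\Dsl\Dsl\epsilon\,\tilde b_R=\epsilon D^2\tilde b_R$ and $\cQ\cF^\dagger\propto D^2\phi^\dagger$. The last three operators are therefore mapped into multiples of $\tilde s_L^\dagger D^2D^2\tilde b_R$. For the first one,
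\begin{align}
\cQ\,[\bar s_L(\sigma F)b_R]&={\rm tr}\left[\gamma^\mu(\sigma F)\gamma^\nu P_L\right]D_\mu\tilde s_L^\dagger D_\nu\tilde b_R
=8iF^{\mu\nu}D_\mu\tilde s_L^\dagger D_\nu\tilde b_R\nonumber\\
&\to-4iF^{\mu\nu}\tilde s_L^\dagger[D_\mu,D_\nu]\tilde b_R
=4e_b\,\tilde s_L^\dagger\tilde b_RF_{\mu\nu}F^{\mu\nu},
\end{align}
where the arrow is an integration by parts. The coefficient on the left of eq.~(\ref{ward}) is thus $4e_bd$, which proves eq.~(\ref{master}). The last step is a component version of the superspace identity $\bar D^2\nabla_\alpha\Phi\propto W_\alpha\Phi$, known from the study of chiral rings \cite{cdsw}.

\medskip

To prove eq.~(\ref{second}) we work in the supersymmetric theory and use the standard device of choosing external states annihilated by a supercharge \cite{gp}. Let $Q$ be the supercharge obtained from $\delta$ by replacing $\epsilon^\alpha$ with the commuting spinor $\eta^\alpha=(1,z)$. From eq.~(\ref{var}) and from $(\sigma_\mu)_{\alpha\dot\alpha}\,\psi^\dagger\bar\sigma^\mu\psi=2\psi^\dagger_{\dot\alpha}\psi_\alpha$ we find
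\beq
\{Q,\psi_{\dot\alpha}^\dagger m^2\phi\}=-\tfrac12(\eta\sigma_\mu)_{\dot\alpha}K^\mu,\qquad K^\mu=j^\mu-i\partial^\mu J .
\eeq
For any vector put $v^\pm=v^0\pm v^3$, $v^\perp=v^1-iv^2$ and $\bar v^\perp=v^1+iv^2$. The two components of $\eta\sigma_\mu K^\mu$ are then
\beq
K^--z\bar K^\perp,\qquad zK^+-K^\perp .
\label{exact}
\eeq

Define
\beq
\cM_{\sigma'\sigma}[O]=\langle s(p',\sigma')\,\gamma(q)|O(0)|b(p,\sigma)\rangle,\qquad k=p'+q-p .
\eeq
We take all momenta and spins along the third axis, with $q^-=0$. At fixed $p$, the components $k^+$ and $k^-$ are independent variables, and $K^\mu$ becomes $j^\mu+k^\mu J$. The wave function of the emitted photon is $(0,1,i,0)e^{iqx}/\sqrt2$. This is one of the invariant backgrounds considered above, so the photon does not spoil the symmetry generated by $Q$.

In the chiral basis, with the left-handed components first, the spinors are
\beq
u_\up=(\sqrt{p^-},0,\sqrt{p^+},0)^T,\qquad u_\dn=(0,\sqrt{p^+},0,\sqrt{p^-})^T .
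\eeq
The state $Q|b\rangle$ is a combination of the two bottom squarks. By eq.~(\ref{var}), its overlap with the field $\tilde b_R$ vanishes, and its overlap with $\tilde b_L$ is proportional to $u_1+zu_2$. In the same way, $\langle s|Q$ vanishes when the first two components of $\bar u$ are proportional to $(1,z)$. Hence $Q$ annihilates the states
\beq
\frac{|b\dn\rangle}{\sqrt{p^+}}-z\frac{|b\up\rangle}{\sqrt{p^-}},\qquad
\frac{\langle s\up|}{\sqrt{p'^+}}+z\frac{\langle s\dn|}{\sqrt{p'^-}} ,
\eeq
and both operators in eq.~(\ref{exact}) have zero matrix element between them, for all $z$. The term of order $z^0$ for the first operator, and that of order $z$ for the second, give
\begin{gather}
\cM_{\up\dn}[j^-]+k^-\cM_{\up\dn}[J]=0,\label{wa}\\
\cM_{\up\dn}[j^+]+k^+\cM_{\up\dn}[J]+N=0,\label{wb}\\
N\equiv\frac{m_b}{p^-}\cM_{\up\up}[j^\perp]-\frac{m_s}{p'^-}\cM_{\dn\dn}[j^\perp].\nonumber
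\end{gather}

As in the low-energy theorems for Compton scattering \cite{low}, hypothesis {\it (ii)} leaves one-particle poles as the only possible singularities near $k=0$. They occur when the operator acts on the incoming $b$ or on the outgoing $s$. Their residues are proportional to the on-shell $b\to s\gamma$ amplitude of the supersymmetric theory, which is zero \cite{fr,bg}. All the matrix elements are therefore regular at $k=0$.

For the same reason no correction to the normalization of the external states is needed, and the decay amplitude at first order in $m^2$ is $-\cM_{\up\dn}[J]$ at $k=0$. With our conventions $\bar u_\up(p')(\sigma F)u_\dn(p)=2\sqrt2\,q^+p^-$ at this point, and $q^+p^-=m_b^2-m_s^2$. Using eq.~(\ref{wa}), we obtain for an arbitrary matrix $m^2$
\beq
2\sqrt2\,(m_b^2-m_s^2)\,\deff=-\cM_{\up\dn}[J]\Big|_{k=0}
=\frac{\partial\cM_{\up\dn}[j^-]}{\partial k^-}\bigg|_{k=0}.
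\label{anym}
\eeq

Next we multiply eq.~(\ref{wa}) by $k^+$ and eq.~(\ref{wb}) by $k^-$, and add:
\beq
k^-\left(2k^+\cM_{\up\dn}[J]+N\right)=-2\cM_{\up\dn}[k\cdot j].
\eeq
Under hypothesis {\it (iii)} the right-hand side vanishes. The bracket is then zero for $k^-\ne0$ and, by continuity, also for $k^-=0$. There $k$ is light-like and parallel to $q$, with $p'^-=p^-$, $p^-k^+=\hat s-m_b^2$ and $p^-q^+=\hat s-m_s^2$. A left-handed $\gamma'$ is absorbed by $j^\perp/\sqrt2$, so that $\cM_{\up\up}[j^\perp]=\sqrt2\,T_L$ and $\cM_{\dn\dn}[j^\perp]=\sqrt2\,T_R$. Inserting eq.~(\ref{cdef}) we find
\beq
\cM_{\up\dn}[J]=-\frac{\hat s-m_s^2}{\sqrt2}\left[m_bc_L(\hat s)-m_sc_R(\hat s)\right].
\eeq
In the limit $k^+\to0$ this equation and eq.~(\ref{anym}) give eq.~(\ref{second}).

We still have to show that each $c_h$ is regular. The relation $k_\mu\cM[j^\mu]=0$ holds for small $k$ in any direction. Its derivative at $k=0$ gives $\cM[j^\mu]=0$, that is $T_h(m_b^2)=0$. The Ferrara--Remiddi theorem also applies to $\gamma'$, so the same argument with the two vectors exchanged gives $T_h(m_s^2)=0$.

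By hypothesis {\it (iv)}, $c_h$ vanishes at infinity and its singularities lie at $\hat s\ge M^2$ and at $m_b^2+m_s^2-\hat s\ge M^2$. Cauchy's theorem then gives eq.~(\ref{disp}). The Schwarz inequality for the sum over intermediate states, together with the optical theorem, gives
\beq
|\rho_h^-|^2\le(\hat s-m_b^2)(\hat s-m_s^2)\,\sigma^-_{\gamma'b}\,\sigma^-_{\gamma s},
\eeq
and similarly for $\rho_h^+$. Since $\hat s-m_s^2>\hat s-m_b^2$, eq.~(\ref{bound}) follows.

\medskip

We now come to the checks. With $\bar u=1-u$ and $w=1-u/3$, where $u$ is from now on a Feynman parameter, the functions that enter the chargino amplitude of ref.~\cite{bg} are
\beq
f_\gamma^{(1)}(x)=-\frac12\int_0^1du\,\frac{w\,u\bar u}{\bar u+ux},\qquad
f_\gamma^{(3)}(x)=-\int_0^1du\,\frac{w\,\bar u}{\bar u+ux}.
\eeq
For eq.~(\ref{first}), consider heavy multiplets $T$, $T^c$ of charge $\pm2/3$ and $H^\pm$, with
\beq
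W=\lambda_s\,sT^cH^++\lambda_b\,b^cTH^-+m_TTT^c+\mu H^+H^-
\eeq
and the soft term $f\tilde T\tilde T^c$. The only one-loop dipole linear in $f$ comes from the same diagram as the higgsino term proportional to the stop mixing in eq.~(9) of ref.~\cite{bg}. Replacing there the product of the top and bottom Yukawa couplings by $\lambda_s^*\lambda_b^*$, and the off-diagonal stop mass by $-f$, one has
\beq
d=\frac{e\lambda_s^*\lambda_b^*f\mu}{32\pi^2}\int_0^1du\,\frac{w\,u\bar u}{\Delta^2},\qquad
\Delta=u|m_T|^2+\bar u|\mu|^2 .
\label{d1}
\eeq

The coefficient $P_0$ comes from one fermion loop and two scalar loops. The scalar loops cancel the fermion loop except for the spin term $\sigma F$ in its propagators, and a single spin term has zero trace. Assign the proper times $u\tau$ and $\bar u\tau$ to the two lines. The terms with two spin insertions give the factor $\frac12(e\tau w/2)^2\,{\rm tr}(\sigma F)^2=e^2\tau^2w^2F_{\mu\nu}F^{\mu\nu}$. Hence
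\beq
P_0=-\lambda_s^*\lambda_b^*m_T\mu\int_0^1\!du\int_0^\infty\!\frac{\tau\,d\tau}{16\pi^2\tau^2}\,e^{-\tau\Delta}\,e^2\tau^2w^2
=-\frac{e^2\lambda_s^*\lambda_b^*m_T\mu}{16\pi^2}\int_0^1\!du\,\frac{w^2}{\Delta^2}.
\eeq
Now
\beq
\frac{\partial}{\partial m_T}\frac{m_T}{\Delta^2}=\frac{\bar u|\mu|^2-u|m_T|^2}{\Delta^3}
=\frac{\partial}{\partial u}\frac{u\bar u}{\Delta^2}.
\eeq
Integrating by parts and using $e\,dw/du=e_b$, we find that $f\,\partial P_0/\partial m_T$ is $4e_b$ times eq.~(\ref{d1}), as required.

For eq.~(\ref{second}), take the supersymmetric point of ref.~\cite{bg}, where $\tan\beta=1$ and the charginos and the charged Higgs are degenerate with the $W$. Add squared masses $+\xi$ for the left squarks and $-\xi$ for the right ones, as given by a $D$-term for $B-L$. We set $m_W=1$, $x=m_t^2$ and $\Delta=\bar u+ux$, work at lowest order in $m_b$ and neglect $m_s$. We display the third generation, the other two being analogous. The stop part of eq.~(9) of ref.~\cite{bg} is
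\beq
A_\gamma^{\tilde t}=\frac12\int_0^1du\,w\bar u\left[\frac{ux}{\Delta-u\xi}-\frac{2-u}{\Delta+u\xi}\right],
\eeq
and its term linear in $\xi$ gives
\beq
\deff=\frac{eg^2V_{tb}V_{ts}^*}{64\pi^2}\,m_b\,\xi\,I,\qquad
I=\int_0^1du\,\frac{w\,u\bar u\,(2-u+ux)}{\Delta^2}.
\label{d2}
\eeq

We compute $c_L$ from eq.~(\ref{disp}) in light-cone perturbation theory \cite{lb}. The intermediate states contain a coloured particle with momentum fraction $\bar u$ and a colourless one with fraction $u$. For relative transverse momentum $\kappa$ they have $\hat s=(\kappa^2+\Delta)/u\bar u$. By current conservation, the amplitude for exciting such a state is, up to a phase, $\hat s$ times the matrix element of the transverse dipole moment. If $r=i\nabla_\kappa$ is the transverse separation, this moment is $ewr$ for $\gamma$ and $\xi ur$ for $\gamma'$. Therefore
\beq
c_L=e\xi V_{tb}V_{ts}^*\int_0^1du\int_0^\infty d\kappa^2\,\frac{w\,u^2\bar u}{\kappa^2+\Delta}\sum|\nabla_\kappa\Psi|^2 ,
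\eeq
where the sum runs over states and helicities. The tree-level splitting probabilities are $|\Psi|^2=g^2n/[16\pi^2(\kappa^2+\Delta)^2]$, with
\begin{align}
tW_T:&\quad n=(1+\bar u^2)\kappa^2/u+ux, &
tH:&\quad n=ux(\kappa^2+x)/2,\nonumber\\
tW_L:&\quad n=ux\kappa^2/2+(ux+2\bar u)^2/2u, &
\tilde t\tilde\chi:&\quad n=\bar u(1+x)(\kappa^2+1).
\end{align}
These add up to $(\kappa^2+\Delta)(2-u+ux)/u$. The constant terms belong to wave functions proportional to $1/(\kappa^2+\Delta)$, and the $\kappa^2$ terms to wave functions proportional to $(\kappa_1\pm i\kappa_2)/(\kappa^2+\Delta)$. For these two functions, $\int d\kappa^2\,|\nabla_\kappa\Psi|^2/(\kappa^2+\Delta)$ equals $1/(3\Delta^3)$ and $2/(3\Delta^2)$ respectively. It follows that
\beq
c_L=\frac{eg^2V_{tb}V_{ts}^*}{16\pi^2}\,\xi\,I ,
\eeq
and $m_bc_L/4$ coincides with eq.~(\ref{d2}).

Last, we give the example announced in the text. Let a charged vector multiplet of mass $M$ connect $b$ and $s$ to a quark $T$ of comparable mass, with a real vector-like coupling $g$. Give soft masses $m_L^2$ and $m_R^2$ to the two $T$ squarks. Each squark couples to one chirality of the light quarks through a gaugino, with strength of order $g$. It couples to the other chirality through the Dirac partner of that gaugino, with strength of order $gm_T/M$. Each squark loop therefore gives a non-zero multiple of $f^{(3)}_\gamma$, and parity makes the two coefficients equal. The remaining loops do not involve the soft masses and are fixed by the supersymmetric zero. For $m_b,m_s\to0$,
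\beq
d\propto\frac{eg^2m_T}{M^2}\left[f_\gamma^{(3)}\!\left(\frac{m_T^2+m_L^2}{M^2}\right)
+f_\gamma^{(3)}\!\left(\frac{m_T^2+m_R^2}{M^2}\right)-2f_\gamma^{(3)}\!\left(\frac{m_T^2}{M^2}\right)\right].
\eeq
The first two derivatives of $f_\gamma^{(3)}$ never vanish. The linear term is thus absent only for $m_L^2=-m_R^2$, which corresponds to the conserved quark number, and in that case the quadratic term is present.

\begin{thebibliography}{99}
\bibitem{bg} R. Barbieri and G.F. Giudice, Phys. Lett. B309 (1993) 86, hep-ph/9303270.
\bibitem{bbmr} S. Bertolini, F. Borzumati, A. Masiero and G. Ridolfi, Nucl. Phys. B353 (1991) 591.
\bibitem{fr} S. Ferrara and E. Remiddi, Phys. Lett. B53 (1974) 347.
\bibitem{mis} M. Misiak et al., arXiv:2608.29863.
\bibitem{fp} S. Ferrara and M. Porrati, Phys. Lett. B288 (1992) 85; I. Giannakis, J.T. Liu and M. Porrati, hep-th/9803073.
\bibitem{cul} A. Culatti, hep-ph/9404266; see also hep-ph/9411360.
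\bibitem{nlo} M. Ciuchini, G. Degrassi, P. Gambino and G.F. Giudice, hep-ph/9806308; G. Degrassi, P. Gambino and P. Slavich, hep-ph/0601135.
\bibitem{tb} G. Degrassi, P. Gambino and G.F. Giudice, hep-ph/0009337; M. Carena, D. Garcia, U. Nierste and C.E.M. Wagner, hep-ph/0010003.
\bibitem{bpz} A. Brignole, E. Perazzi and F. Zwirner, hep-ph/9904367, section 4, and references therein.
\bibitem{eep} J. Elias-Mir\'o, J.R. Espinosa and A. Pomarol, arXiv:1412.7151.
\bibitem{agrs} K. Agashe, G.F. Giudice, R. Rattazzi and R. Sundrum, arXiv:2609.26413.
\bibitem{ns} T. Kobayashi and H. Terao, Phys. Rev. D64 (2001) 075003; A.E. Nelson and M.J. Strassler, JHEP 0207 (2002) 021.
\bibitem{bal} A.M. Baldin, Nucl. Phys. 18 (1960) 310.
\bibitem{aglr} N. Arkani-Hamed, G.F. Giudice, M.A. Luty and R. Rattazzi, hep-ph/9803290.
\bibitem{cdsw} F. Cachazo, M.R. Douglas, N. Seiberg and E. Witten, JHEP 0212 (2002) 071.
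\bibitem{gp} M.T. Grisaru and H.N. Pendleton, Nucl. Phys. B124 (1977) 81; C. Schwinn and S. Weinzierl, JHEP 0603 (2006) 030.
\bibitem{low} F.E. Low, Phys. Rev. 96 (1954) 1428; M. Gell-Mann and M.L. Goldberger, Phys. Rev. 96 (1954) 1433.
\bibitem{lb} G.P. Lepage and S.J. Brodsky, Phys. Rev. D22 (1980) 2157; for splittings into massive vectors, J. Chen, T. Han and B. Tweedie, JHEP 1711 (2017) 093.
\end{thebibliography}

\end{document}
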